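\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\H}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\eps}{\varepsilon}
\title{The hull of strongly connected clusters\\ in the randomly oriented square lattice}
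\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the hull of a strongly connected cluster in the randomly oriented square lattice has dimension $4/3$, answering a question of Newman, Grassberger and Ziff. With Dobrushin boundary conditions, the hull has expected length $n^{4/3+o(1)}$ in a square of side $n$, and its scaling limit is $\SLE_{8/3}(-1;-1)$. Strong connectivity involves a forward and a backward search in the same configuration, so it is not described by a percolation cluster. We introduce a cutting procedure that decides one edge of the hull at a time and leaves an unexplored domain of the original type. It shows that the hull has exactly the law of the loop erasure of the percolation interface. In the scaling limit, the pieces cut out become Brownian excursion hulls, and we find the same pieces along a flow line of the Gaussian free field.
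\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Orient each edge of $\Z^2$ by an independent fair coin. The resulting \emph{random diode model}~\cite{Redner,Grimmett} is the simplest isotropic model of percolation with one-way connections. By an observation of McDiarmid~\cite{McD}, the set of vertices reachable from a given vertex has the law of a cluster of bond percolation at $p=1/2$. The model is therefore critical. Conformal invariance of critical percolation was proved by Smirnov~\cite{Smirnov} on the triangular lattice, and recently in~\cite{OAI} on $\Z^2$. Hence the boundary of a reachable set is described by $\SLE_6$ and has dimension $7/4$.

Two vertices are \emph{strongly connected} if each can be reached from the other. Simulations indicate that strongly connected clusters form a universality class different from that of percolation~\cite{dN,NGZ}. Newman, Grassberger and Ziff~\cite{NGZ} measured the mean length of their hulls and found an exponent close to $4/3$, the dimension of the accessible perimeter of a percolation cluster~\cite{ADA}. They raised the question of whether the two dimensions are equal, and noted that no theoretical reason for this was known.

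However, a strongly connected cluster is the intersection of a forward and a backward cluster. Each has the law of a percolation cluster, but the equivalence with percolation does not describe the pair. An edge that blocks one search can be used by the other, and strong connectivity is not a monotone event.

In this paper, we prove that the dimension of the hull is $4/3$, both on the lattice and in the scaling limit, and we identify that limit. The key is an exploration in which every search, forward or backward, reveals only edges that it also removes from the domain.

\subsection{The hull and its dimension}

A \emph{corner} is a segment joining a vertex of $\Z^2$ to an adjacent dual vertex. A \emph{Dobrushin domain} $\Omega$ is a Jordan domain bounded by a simple primal path $\alpha$, a simple dual path $\beta$, and two corners $a,b$ joining their endpoints. Seen from $a$ towards $b$, the arc $\alpha$ is on the left. An edge is \emph{interior} if its midpoint lies in $\Omega$. Given a set of open interior edges, its \emph{interface} is the curve from $a$ to $b$ that separates the open cluster of $\alpha$ from the dual cluster of $\beta$.

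Orient the interior edges by independent fair coins, and let the edges of $\alpha$ be passable in both directions. Call an edge \emph{cyclic} if it lies on a directed cycle. The component of $\alpha$ in the graph of cyclic edges is the strongly connected cluster of $\alpha$. Its \emph{hull} $\gamma$ is the interface of the set of cyclic edges. Write $|\gamma|$ for the number of corners that $\gamma$ crosses.

\begin{theorem}\label{thm:length}
Let $\gamma$ be the hull in a Dobrushin domain whose arcs $\alpha$ and $\beta$ each follow two adjacent sides of a square of side $n$. Then
\[
 \E|\gamma|=n^{4/3+o(1)}\qquad(n\to\infty).
\]
\end{theorem}

\begin{theorem}\label{thm:limit}
Let $(\Omega;a,b)$ be a marked Jordan domain. Let $\Omega_\delta$ be Dobrushin domains in $\delta\Z^2$ whose two arcs converge uniformly to those of $\Omega$. As $\delta\downarrow0$, the hull in $\Omega_\delta$ converges in law, uniformly up to reparametrization, to $\SLE_{8/3}(-1;-1)$ from $a$ to $b$, with force points on the two sides of $a$. The part of the limit inside $\Omega$ has Hausdorff dimension $4/3$.
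\end{theorem}

Both theorems rest on an exact identity. Let $\eta$ be the interface of critical bond percolation, and let $\LE(\eta)$ be its chronological loop erasure at the edges that it visits twice; see Section~\ref{sec:cut}.

\begin{proposition}\label{prop:identity}
In every Dobrushin domain, $\gamma$ has the same law as $\LE(\eta)$.
\end{proposition}

Kennedy~\cite{Kennedy} simulated a loop erasure of the site percolation interface and found numerical evidence for conformal invariance and dimension $4/3$. Proposition~\ref{prop:identity} connects his observation with that of~\cite{NGZ}.

Our theorems use the conformal invariance proved in the preprint~\cite{OAI}, stated as Theorem~\ref{thm:input} below. Proposition~\ref{prop:identity} does not. The simulations in~\cite{NGZ} use periodic boundary conditions and include three other directed lattices; we treat the random diode model with Dobrushin boundary conditions.

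\subsection{Proof strategy}

To decide whether the first edge met by the hull is cyclic, we search for the innermost directed path that closes a cycle with it. The search ends by finding either this path or a directed cut. In both cases it encloses a pocket that has no further effect on the hull. Removing the pocket leaves an unexplored Dobrushin domain. The search has the law of a percolation exploration, whichever way the first edge points, and this gives Proposition~\ref{prop:identity} in Section~\ref{sec:cut}. Explorations that remove boundary-touching pieces and restart in the retained component have been used for conformal loop ensembles~\cite{SW} and for monochromatic arms~\cite{Cai}.

The hull is thus generated by a composition of conformal maps, one for each pocket. In Section~\ref{sec:steps}, we prove an invariance principle for such compositions. The limit is a pure jump process whose jumps remove Brownian excursion hulls. Section~\ref{sec:lattice} verifies its hypotheses on the lattice. Cardy's formula determines the law of the jumps and also forces the drift to vanish. A separate argument with pivotal edges shows that jumps occur at every scale.

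In Section~\ref{sec:flow}, we verify the same hypotheses for $\SLE_{8/3}(-1;-1)$. This curve is a flow line of the zero-boundary Gaussian free field~\cite{IG}, and the flow lines of angles $\pm3\pi/2$ from its tip play the role of the pockets. The two curves therefore have the same limit. Section~\ref{sec:proofs} deduces Theorem~\ref{thm:limit}, and then iterates over scales to prove Theorem~\ref{thm:length}.

\section{The cutting procedure and the loop erasure}\label{sec:cut}

The four corners around the midpoint of an edge $e$ bound its \emph{tile}. Draw in each tile the two arcs that avoid $e$ if it is open, and avoid $e^*$ if it is closed. Orient the arcs with primal vertices on their left. They join into curves, whose pieces we call \emph{strands}. A tile has two opposite entrances and two opposite exits, and changing the state of $e$ exchanges the exits.

The curve $\LE(\eta)$ is defined recursively. Join $a$ to the corner through which $\eta$ last leaves its first tile, and apply the same rule to the rest of $\eta$. In particular, the corners of $\LE(\eta)$ form a subsequence of those of $\eta$.

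\subsection{Cutting a pocket}

Write $a=(v,f)$, where $v\in\alpha$ and $f\in\beta$. Let $e=vv'$ be the edge whose tile is entered through $a$, and write $e^*=ff'$. If $e\subset\alpha$, move $a$ to $(v',f)$. If $e^*\subset\beta$, move it to $(v,f')$.

Otherwise, trace the strand through the opposite entrance $(v',f')$ backwards, revealing edges as they are met. Stop at the first corner containing a vertex of $\alpha$ or $\beta$. We call this strand an \emph{excursion}, and say that it \emph{lands} at that vertex. It stops before returning to the tile of $e$, whose exits contain $v$ or $f$. Thus it does not depend on the state of $e$.

If the excursion lands on $\alpha$, let $P$ be the path from $v'$ to $\alpha$ made of the edges through which its vertices were first reached. The \emph{pocket} is the region between $e\cup P$ and $\alpha$; it contains $f'$. Let $\Omega'$ be the Dobrushin domain with initial corner $a'=(v',f)$ whose primal arc is $P$ followed by the rest of $\alpha$. If the excursion lands on $\beta$, define a dual path $P^*$ from $f'$, a pocket containing $v'$, and $\Omega'$ in the dual way, with $a'=(v,f')$.

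\begin{lemma}[Cutting identity]\label{lem:cut}
No revealed edge is interior to $\Omega'$, and the corners of the excursion lie outside $\Omega'$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item For one of the two states of $e$, the curve $\eta$ passes directly from $a$ to $a'$. For the other, it first makes a detour in the pocket, and this detour contains the excursion. In both cases it continues as the interface $\eta'$ of $\Omega'$, and $\LE(\eta)$ is the arc from $a$ to $a'$ followed by $\LE(\eta')$.
\item The excursion can be generated, with the same law, from the random orientation. The interior edges of $\Omega'$ then remain independent and uniformly oriented, and $\gamma$ is the arc from $a$ to $a'$ followed by the hull of $\Omega'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the excursion lands on $\alpha$. All its dual vertices are joined to $f'$ by dual-open edges, so they lie in the pocket. This proves the first assertion. If $e$ is open, $\eta$ moves to $a'$. If $e$ is closed, $\eta$ enters the pocket, and it can leave only through $(v',f')$ and then $a'$. This proves (a). The other case is dual.

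For (b), suppose that $e$ points from $v$ to $v'$; otherwise reverse all arrows in what follows. When the excursion meets a new edge, declare it open if it points away from the current primal vertex. These declarations are independent fair coins.

If the excursion lands on $\alpha$, then $P$ is directed, so $\alpha\cup e\cup P$ is strongly connected. Making $P$ passable in both directions does not change which vertices can reach which. Since the removed region is attached to $\Omega'$ only along its primal arc, an interior edge of $\Omega'$ is cyclic in $\Omega'$ exactly when it is cyclic in $\Omega$.

If the excursion lands on $\beta$, all its primal vertices lie in the pocket. Hence $e$ and all edges crossing $P^*$ point into the pocket. None of them is cyclic, and no directed cycle enters the pocket. Again the cyclic edges of $\Omega'$ are unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
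Apply Lemma~\ref{lem:cut} and induct on the area of the domain.
\end{proof}

From now on we work with percolation and set $\gamma=\LE(\eta)$. Successive cuts give a Markov chain of Dobrushin domains $\Omega_n$, whose initial corners $a_n$ are the successive corners of $\gamma$. After $a_n$, the curve $\eta$ is the interface of $\Omega_n$.

\subsection{Percolation estimates}

Put $\mathcal C(u)=B(\frac13,\frac13)^{-1}\int_0^u(s(1-s))^{-2/3}\,ds$. Cardy's formula gives the value $\mathcal C((x_3-x_2)/(x_3-x_1))$ to a crossing of $\H$ from $[x_2,x_3]$ to $(-\infty,x_1]$.

\begin{theorem}[\cite{OAI}]\label{thm:input}
For critical bond percolation on $\delta\Z^2$ and uniform approximations of a marked Jordan domain, crossing probabilities converge to Cardy's formula and the interface converges to $\SLE_6$.
\end{theorem}

We also use the Russo--Seymour--Welsh (RSW) estimates, the FKG and BK inequalities, and separation and quasi-multiplicativity of arms~\cite{Kesten,Nolin}. The probability $\pi_4(m,n)$ that four strands cross an annulus of radii $m<n$ satisfies~\cite{Kesten,vdBN}
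\begin{equation}\label{eq:four}
 c(m/n)^{2-c}\le\pi_4(m,n)\le C(m/n)^{1+c}.
\end{equation}
The number of strands crossing an annulus is even.

We need Cardy's formula in rough domains. For a simply connected lattice domain $U$ and a conformal map $\phi:U\to\H$, put $N=\dist(\phi^{-1}(i),\partial U)$, in lattice units. In the next lemma, we identify $U$ with $\H$ and use the spherical metric.

\begin{lemma}\label{lem:cardy}
The following hold uniformly in $(U,\phi)$.
\begin{enumerate}[label=(\alph*)]
\item Fix $t>0$. The probability that an open or dual-open path of interior edges joins a given half-disk of radius $\eps$, centered on $\partial\H$, to distance $t$ tends to zero as $\eps\to0$ and $N\to\infty$.
\item As $N\to\infty$, crossing probabilities converge to Cardy's formula, provided that the four marked points stay separated.
\end{enumerate}
\end{lemma}

\begin{proof}
The argument is standard; compare~\cite{KS}. For (a), take a nearly shortest crosscut of $U$ separating the two semicircles, and let $\ell$ be its Euclidean length. The extremal distance between the semicircles tends to infinity, so a path joining them has diameter much larger than $\ell$. By the Beurling estimate, its diameter is also at least $c(t)N$. It therefore crosses a fixed Euclidean annulus of large ratio, and RSW applies.

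For (b), duality reduces the claim to a lower bound. Take a smooth quadrilateral compactly contained in $\H$ and close to the given one. After rescaling, its preimages converge along subsequences by Koebe's theorem, so Theorem~\ref{thm:input} applies to them. Condition on the lowest crossing of this quadrilateral. By (a), with high probability, open crosscuts in the unexplored parts of small half-annuli join its two ends to the required arcs of $\partial U$.
\end{proof}

\section{An invariance principle for small hulls}\label{sec:steps}

For a compact hull $K\subset\overline\H$, let $g_K:\H\setminus K\to\H$ be the hydrodynamically normalized map, and put $\rad K=\sup_{z\in K}|z|$. Recall that $|g_K(z)-z|\le3\rad K$, and that $g_K(z)=z+O((\rad K)^2/|z|)$ for $|z|\ge2\rad K$.

A \emph{step} consists of a hull $K=K^\sL\cup K^\sR$, with both parts connected and containing $0$, and a prime end of $\H\setminus K$ called the \emph{tip}. We require the boundary to the left of the tip to lie in $K^\sL\cup\R_-$, and the boundary to its right to lie in $K^\sR\cup\R_+$. Let $w$ be the image of the tip under $g_K$, and set $f=g_K-w$.

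Let $\mu$ be the Brownian excursion measure from $0$ to $\R$ in $\H$, normalized so that the endpoint has density $y^{-2}$. We regard $\mu$ as a measure on steps. If $y<0$, then $K^\sL$ is the filled excursion, $K^\sR=\{0\}$, and the tip is $0^+$. The case $y>0$ is symmetric. By scaling, $\mu(\rad K>t)=C/t$.

A \emph{test domain} $D\subset\H$ is bounded by an interval $[y_-,y_+]$, with $y_-<0<y_+$, and a smooth crosscut. We write $K\subset D$ if $K$ avoids the crosscut. Let $\psi:D\to\H$ be conformal with $\psi(0)=0$ and $\psi(y_-)=\infty$. Conformal covariance of the boundary Poisson kernel gives
\begin{equation}\label{eq:mass}
 m^\sL(D):=\mu(K^\sL\not\subset D)
 =\lim_{\eps\downarrow0}\Big(\frac1\eps-\frac{\psi'(0)}{|\psi(-\eps)|}\Big)
 =-\frac{\psi''(0)}{2\psi'(0)}.
\end{equation}
Define $m^\sR(D)$ by reflection.

\begin{definition}\label{def:adm}
For small $r>0$, let $\mathcal S_r$ be a set of laws of steps, each equipped with a number $p\in[cr,Cr]$. The family is \emph{admissible} if the following hold uniformly over $\mathcal S_r$ as $r\to0$, for every test domain $D$ and every $t>0$.
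\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $\P(K^\sL\not\subset D)=p\,m^\sL(D)+o(r)$, and likewise for $\sR$. Moreover, $\P(\rad K^\sL>t,\ \rad K^\sR>t)=o(r)$.
\item $\E[(\rad K\wedge t)^2]\le Crt+o(r)$.
\item $\lim_{\eps\to0}\limsup_{r\to0}r^{-1}\P\big(f^{-1}(\eps\D\cap\H)\not\subset t\D\big)=0$.
\item $\E[w;\ \rad K\le1]=o(r)$.
\end{enumerate}
\end{definition}

Condition (S3) says that the tip is not hidden in a fjord.

A step acts on the disjoint union $\mathbb X=\H\sqcup\{\sL,\sR\}$ as follows. The labels $\sL,\sR$ are fixed. A point of $K^\sL$ or $K^\sR$ is sent to the corresponding label. Any other point $z$ is sent to $f(z)$, except that if $\operatorname{Im}f(z)<\eps_r$, it is \emph{rounded} to $\sL$ or $\sR$ according to the sign of $\operatorname{Re}f(z)$. Here $\eps_r\to0$ sufficiently slowly. For $\mu$ there is no rounding. Write $K\cdot z$ for this action, extended coordinatewise to $\mathbb X^k$.

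\begin{proposition}\label{prop:invariance}
Let $(\mathcal S_r)$ be admissible. For each $r$, apply a sequence of random steps to a point of $\H^k$, and suppose that these points converge to $\mathbf z\in\H^k$. Assume that for each compact $Q\subset\H$ and all small $r$, the conditional law of the next step belongs to $\mathcal S_r$ whenever some coordinate lies in $Q$.

Then, with probability tending to one, every coordinate receives a label. The joint law of the labels converges to a limit that depends only on $\mathbf z$. The radii of the steps used are tight, and the value of a coordinate when it is rounded is tight away from $0$ and $\infty$.
\end{proposition}

\subsection{Large steps}

\begin{lemma}\label{lem:large}
Assume \textup{(S1)--(S3)} and fix $t>0$. On $\{\rad K>t\}$, the law of $(\rad K,w,K\cdot\mathbf z)$ divided by $p$ converges to its law under $\mu$, locally uniformly in $\mathbf z$. The map $f$ converges jointly, locally uniformly off the limiting hull.
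\end{lemma}

\begin{proof}
By (S2), the laws of $K^\sL$ divided by $p$ are tight in the Hausdorff metric on $\{\rad K^\sL>t\}$. Take a subsequential limit and fill its sets. By (S1) and continuity of $m^\sL$, the resulting measure gives mass $m^\sL(D)$ to $\{K\not\subset D\}$. These masses determine a measure on filled hulls, by the $\pi$--$\lambda$ argument of~\cite[Section~3]{LSW}. Hence the measure is the law of $K^\sL$ under $\mu$.

On a large left step, $K^\sR$ shrinks to $\{0\}$ by (S1). The maps $g_K$ converge off the limiting filled hull, including along $(0,\infty)$. The boundary arc from the tip to a small $x>0$ lies within distance $2x$ of the origin, so its image has length $O(x)$. Thus $w$ converges to $g_K(0^+)$, and $f$ converges.

A fixed point $z$ is on the boundary of the limiting hull with zero $\mu$-mass. If $z$ is in its interior but not in the approximating hull, then $\operatorname{Im}f(z)\to0$. By (S3), $f(z)$ stays away from zero. It cannot approach the positive axis, near which $f^{-1}$ converges to a map with values near $\R_+$. So $z$ is rounded to $\sL$, provided that $\eps_r\to0$ slowly enough. Right steps are symmetric.
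\end{proof}

We will verify (S3) through the following observation.

\begin{lemma}\label{lem:shield}
Consider a growing hull and a boundary point $x$, both within $(t/10)\D$ at some time. Suppose that from then on the Loewner image of $x$ stays at distance at least $\eps'$ from the driving function, and that the final hull has radius at most $\Lambda$. Then the final preimage of the $\eps$-neighborhood of the image of $x$ lies in $t\D$, for some $\eps=\eps(\eps',\Lambda,t)>0$.
\end{lemma}

\begin{proof}
Near the image of $x$, the backward Loewner flow has Lipschitz constant $O(\eps'^{-2})$, and it runs for time $O(\Lambda^2)$. At the initial time, apply $|g_K(z)-z|\le3\rad K$.
\end{proof}

The same proof applies to growth by sufficiently small discrete increments.

\subsection{Proof of Proposition~\ref{prop:invariance}}

Let $F$ be smooth and compactly supported on $\mathbb X^k$. For a step of radius at most $t$, with $t$ small, we have $f(z)=z-w+O((\rad K)^2)$ on compact sets. By (S4), Lemma~\ref{lem:large} and the symmetry of $\mu$, we have $\E[w;\rad K\le t]=o(r)$. With (S2), these steps contribute $O(rt)+o(r)$ to the mean increment of $F$. Lemma~\ref{lem:large} handles the others. Letting $t\to0$ gives, locally uniformly,
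\[
 \E[F(K\cdot\mathbf z)-F(\mathbf z)]=p\,\mathcal LF(\mathbf z)+o(r),\qquad
 \mathcal LF(\mathbf z)=\lim_{t\downarrow0}\int_{\rad K>t}\big(F(K\cdot\mathbf z)-F(\mathbf z)\big)\,\mu(dK).
\]
Give each step duration $p$. Since $p\ge cr$, the errors sum to $o(1)$ on bounded time intervals.

The operator $\mathcal L$ generates the stochastic equation driven by a Poisson process of steps with intensity $ds\otimes\mu$. Small jumps have size $O(\rad K)$ and local Lipschitz constant $O((\rad K)^2)$, and large jumps occur at a finite rate. The equation therefore has a pathwise unique solution until it leaves every compact set, and the stopped martingale problem is well posed~\cite{Kurtz}. By~\cite[Section~4.8]{EK}, the chains converge to this solution up to its exit from compact sets.

Each coordinate of the solution is itself a scale-invariant Markov process. Started from $|z|=1$, it has a uniformly positive probability of being labelled before time one and before leaving $\{1/2<|z|<2\}$. Hence it is labelled after finitely many such periods. Until then, its imaginary part stays bounded below, because small jumps have summable capacity and only finitely many large jumps occur. Thus all coordinates are labelled before the solution leaves a random compact set. This proves convergence of the labels. The tightness statements follow from (S2) and (S3).\qed

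\section{The steps of the lattice hull}\label{sec:lattice}

Let $\phi:\Omega\to\H$ send the midpoints of $a,b$ to $0,\infty$, and identify $\Omega$ with $\H$. We first let $N\to\infty$ with $r$ fixed, and write $o_N(1)$ for errors that vanish uniformly in this limit. By the Beurling estimate, tiles in a bounded part of $\H$ have diameter $o_N(1)$.

Perform the cuts one revealed edge at a time. Let $S$ be the first time that the explored set reaches radius $r_*$, where $r_*\in[r/2,r]$ will be chosen in Lemma~\ref{lem:jumps}. Then complete the current cut. The removed region, divided into its parts on the two sides of $\gamma$, is a step. Its tip is the new initial corner.

\begin{proposition}\label{prop:lattice}
If $N(r)\to\infty$ sufficiently fast, the laws of these steps over all $(\Omega,\phi)$ with $N\ge N(r)$ form an admissible family.
\end{proposition}

During an excursion, map the unexplored domain to $\H$ with the hydrodynamic normalization. From left to right, its boundary consists of $\alpha$, the dual side of the excursion, its primal side, and $\beta$. Denote the three division points by $x_-\le W\le x_+$, and put $\ell_-=W-x_-$ and $\ell_+=x_+-W$. Between excursions, set $\ell_\pm=0$. If the excursion lands on $\alpha$, the new tip corresponds to $x_+$; otherwise it corresponds to $x_-$. Define
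\begin{equation}\label{eq:p}
 p=B(\tfrac13,\tfrac13)^{-1}\,\E\big[(\ell_-\ell_+(\ell_-+\ell_+))^{1/3}\text{ at time }S\big]\le Cr.
\end{equation}

\subsection{The law of a large step}

Condition on the exploration up to $S$, and put $u=\ell_+/(\ell_-+\ell_+)$. The excursion lands on $\alpha$ exactly when an open path joins its primal side to $\alpha$. It does so without leaving a test domain $D$ exactly when such a path exists in $D$. By Lemma~\ref{lem:cardy}(b), these events have probabilities $\mathcal C(u)+o_N(1)$ and $\mathcal C(\tilde u)+o_N(1)$, where $\tilde u$ is the corresponding ratio after uniformizing the unexplored part of $D$ with $y_-$ sent to infinity. Since the explored set has radius $O(r)$, Taylor expansion gives
\[
 \tilde u-u=u(1-u)(\ell_-+\ell_+)\Big(\frac{\psi''(0)}{2\psi'(0)}+O(r)\Big).
\]
Using $\mathcal C'$ and~\eqref{eq:mass}, we obtain
\begin{equation}\label{eq:latticetail}
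 \P(K^\sL\not\subset D)=p\,\big(m^\sL(D)+O(r)\big)+o_N(1).
\end{equation}
The case of small $\ell_-$ or $\ell_+$ causes no difficulty. A long continuation requires an arm from each side of the excursion, so both sides of the conditional identity are then small by Lemma~\ref{lem:cardy}(a).

The same calculation applies on the right, with the same $p$. Only the last excursion can leave radius $r+o_N(1)$, so at most one of $K^\sL,K^\sR$ is large. This proves (S1). Taking $D$ to be a half-disk gives $\P(\rad K>t)\le Cr/t+o_N(1)$, and hence (S2).

For (S3), suppose that the last excursion reaches radius $t/10$, an event of probability $O(r/t)$. From then on, $\ell_-+\ell_+\ge ct$. Discard the event $\rad K>\Lambda$, of probability $O(r/\Lambda)$. If $\ell_+$ ever falls below $\eps'$, then by Lemma~\ref{lem:cardy}(a) the excursion lands on $\alpha$ with conditional probability tending to zero with $\eps'$. The same holds for $\ell_-$ and $\beta$. Outside an event of probability $r\,o_{\eps'}(1)$, the new tip therefore stays at distance $\eps'$ from $W$. Lemma~\ref{lem:shield} gives (S3).

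\subsection{Jumps occur at every scale}

\begin{lemma}\label{lem:jumps}
For large $N$, one can choose $r_*\in[r/2,r]$, depending on $(\Omega,\phi)$, so that $p\ge cr$.
\end{lemma}

\begin{proof}
Let $E$ be the event that the removed region reaches radius $r$ while $\gamma$ is still within radius $r/4+o_N(1)$. We first show that $\P(E)\ge c$.

Let $B$ be a Euclidean ball about $\phi^{-1}(ir/10)$ whose radius $\ell$ is a small constant times the distance to $\partial\Omega$. Let $\mathcal P$ be the set of edges $e$ in $B$ with the following two properties. First, $\eta$ enters the tile of $e$ before leaving radius $r/4$. Second, the strand traced backwards from the opposite entrance $c_e$ reaches radius $r$ before returning to this tile. The event $\{e\in\mathcal P\}$ does not depend on the state of $e$.

This event requires four strands from $e$ to distance $\ell$. It holds if four alternating arms from $e$ run in disjoint tubes as follows: an open arm to $\alpha$ and a dual arm to $\beta$, both within radius $r/4$, and the other two to radius $r$. Separation of arms, FKG and Lemma~\ref{lem:cardy}(b) give the first bound below. Quasi-multiplicativity and~\eqref{eq:four} give the second:
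\[
 \E|\mathcal P|\ge c\,\ell^2\pi_4(1,\ell),\qquad \E|\mathcal P|^2\le C\big(\ell^2\pi_4(1,\ell)\big)^2.
\]

We claim that if $e\in\mathcal P$, then $E$ holds for at least one of the two states of $e$. Let $n$ be the last time at which $e$ is interior to $\Omega_n$. The cuts before time $n$ do not depend on the state of $e$. Up to $a_n$, the curve $\gamma$ is a subpath of $\eta$ before its first visit to $e$, so it stays within radius $r/4$. There are three possibilities for the next cut.
\begin{itemize}[nosep]
\item The edge $e$ is the one being decided. Then the excursion starts at $c_e$.
\item The excursion reveals $e$. It arrives through an exit, and for one state of $e$ it continues through $c_e$.
\item The edge $e$ is removed with the pocket without being revealed. Then so is $c_e$.
\end{itemize}
In each case, for some state of $e$, the corner $c_e$ lies outside $\Omega_{n+1}$. A strand traced backwards cannot cross the arcs of $\Omega_{n+1}$ or enter through $a_{n+1}$. The strand from $c_e$ thus reaches radius $r$ within the removed region, which proves the claim.

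It follows that $\E[|\mathcal P|\mathbf1_E]\ge\E|\mathcal P|/2$, and Cauchy--Schwarz gives $\P(E)\ge c$.

Distinct excursions are disjoint strands. By BK and Lemma~\ref{lem:cardy}(b), there is a constant $m$ such that, outside an event of probability $c/2$, at most $m$ of them cross from radius $r/3$ to radius $r/2$. Choose $2m$ equally spaced radii in $[r/2,r]$. With probability at least $c/2$, a single excursion is then the first to reach two consecutive radii. If $\min(\ell_-,\ell_+)<c_1r$ when it reaches one radius, its conditional probability of reaching the next tends to zero with $c_1$, by Lemma~\ref{lem:cardy}(a). For small $c_1$, one of these radii therefore satisfies $\P(\min(\ell_-,\ell_+)\ge c_1r)\ge c/(8m)$ at its hitting time. Take it as $r_*$.
\end{proof}

\subsection{The drift}

Let $Y=\frac12$ if $\eta$ reaches $[1,\infty)$ before $(-\infty,-1]$, and $Y=-\frac12$ otherwise. For $x<0<x'$, put $\Psi(x,x')=\mathcal C(|x|/(|x|+x'))-\frac12$. By Lemma~\ref{lem:cardy}(b), $\E Y=o_N(1)$.

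Let $y$ be the landing point of the last excursion. By Lemma~\ref{lem:cut}(a), its detour belongs to $\eta$ with conditional probability $\frac12$. Hence, up to an error $o_N(1)$ in probability, the conditional mean of $Y$ given the step is
\[
 \widetilde\Psi=
 \begin{cases}
 \Psi(f(-1),f(1)),&|y|<1,\\
 \frac14+\frac12\Psi(f(-1),f(y^+)),&y\ge1,\\
 -\frac14+\frac12\Psi(f(y^-),f(1)),&y\le-1.
 \end{cases}
\]
This bounded function of the step is odd under reflection. For small steps, $\widetilde\Psi=c_0w+O((\rad K)^2)$ with $c_0=\mathcal C'(\frac12)/2>0$.

The calculation leading to~\eqref{eq:latticetail}, with a M\"obius map in place of $\psi$, shows that each tail of $y$ is asymptotic to $p/|y|$. This is also the tail of the endpoint of the limiting hull, which lies at least as far from the origin. So $y$ converges to that endpoint in Lemma~\ref{lem:large}. The lemma and the symmetry of $\mu$ now give $\E[\widetilde\Psi;\rad K>t]=o(r)$ and $\E[w;t<\rad K\le1]=o(r)$. Since $\E\widetilde\Psi=o_N(1)$, we obtain
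\[
 \E[w;\rad K\le1]=O(rt)+o(r)+o_N(1).
\]
Letting $t\to0$ proves (S4).

Finally, choose $N(r)$ so that all errors $o_N(1)$ are $o(r)$, for countable dense sets of test domains and parameters. This proves Proposition~\ref{prop:lattice}.\qed

\section{The steps of $\SLE_{8/3}(-1;-1)$}\label{sec:flow}

Throughout this section, $\kappa=8/3$, $\lambda=\pi/\sqrt\kappa$ and $\chi=2/\sqrt\kappa-\sqrt\kappa/2$, so that $\lambda/\chi=3\pi/2$. We use the following facts from imaginary geometry~\cite[Theorems~1.1--1.5 and Section~7]{IG}. Boundary values are always written in half-plane coordinates.

The flow line from a boundary point of a Gaussian free field with piecewise constant boundary values is an $\SLE_\kappa(\underline\rho)$. The values are $-\lambda(1+\sum\rho_i)$ on its left and $\lambda(1+\sum\rho_i)$ on its right, summing over the intervening force points. The curve is locally determined by the field, has values $-\lambda$ and $\lambda$ on its two sides, and stops on hitting an interval with $\sum\rho_i\le-2$. It avoids intervals with $\sum\rho_i\ge\kappa/2-2$. Flow lines from one point are ordered by their angles. Given two of them, a flow line of intermediate angle is the flow line of the conditional field between them.

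Let $h$ be the zero-boundary field on $\H$. Its flow line $\xi$ from $0$ is an $\SLE_{8/3}(-1;-1)$. Run $\xi$ until it reaches radius $r$. From its tip, draw the flow lines $\zeta^\sL$ of $h+\lambda$ and $\zeta^\sR$ of $h-\lambda$, until they hit $\R$. Let $K^\sL$ and $K^\sR$ be the regions that they cut off on the two sides of $\xi$.

The field $h$ has boundary value zero on the right side of $\zeta^\sL$ and on the left side of $\zeta^\sR$. The remaining field thus has zero boundary values, and $\xi$ continues as an $\SLE_{8/3}(-1;-1)$ from the tip. Iteration gives independent identically distributed steps.

\begin{proposition}\label{prop:flow}
The laws of these steps form an admissible family.
\end{proposition}

\begin{proof}
Reflection symmetry gives (S4).

\emph{The first assertion of \textup{(S1)}.}
Map out the initial segment of $\xi$. The curve $\zeta^\sL$ has force points of weights $-1,-1$ on its left and $1,-1$ on its right, listed outwards. In each pair, the first point starts next to the driving function and the second at the end of the image of $\xi$. The curve stops at the time $T$ when it hits the left part of $\R$, and it avoids the boundary on its right.

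Write $x_0$ for the driving function, $x_1,\dots,x_4$ for the force points, $q_0=2$, and $q_1,\dots,q_4$ for the weights. Then $\sum q_i=0$, and $J=\sum q_ix_i$ is a multiple of Brownian motion. The distance $s$ between the two right force points decreases from an initial value $O(r)$. Since $J\ge-s$ until time $T$, we have $T<\infty$. At time $T$, the two left force points coincide with $x_0$, so $J_T=-s_T$. By symmetry, $\E J_0=0$.

Fix a test domain $D$. Let $\psi_t$ be the map $\psi$ of~\eqref{eq:mass}, conjugated by the Loewner maps of the curve and its image. Since $\kappa=8/3$, the restriction martingale~\cite[Section~8]{LSW}, \cite{Dubedat} is
\[
 M_t=\prod_i\psi_t'(x_i)^{q_i(q_i+4-\kappa)/(4\kappa)}
 \prod_{i<j}\Big(\frac{\psi_t(x_i)-\psi_t(x_j)}{x_i-x_j}\Big)^{q_iq_j/(2\kappa)}.
\]
Weighting by $M$ gives the law $\mathbb Q$ of the same $\SLE_\kappa(\underline\rho)$ in $D$, aimed at $y_-$. Under $\mathbb Q$, the curve lands before meeting the crosscut. Therefore
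\begin{equation}\label{eq:RN}
 \P(K^\sL\subset D)=\E_{\mathbb Q}[M_0/M_T].
\end{equation}

For a small cluster of points of total weight zero, the powers of $\psi_t'$ cancel, and the next term of $\log M$ is $\frac{4-\kappa}{4\kappa}J\psi_t''/\psi_t'=\frac18J\psi_t''/\psi_t'$. Hence
\[
 M_0=1+\frac{\psi''(0)}{8\psi'(0)}J_0+O(r^2).
\]
At time $T$, the three coinciding points have total weight zero and drop out. The interval between the other two is separated from the image of the crosscut by extremal distance at least $\pi^{-1}\log(c/r)$. Koebe's theorem gives the deterministic bound $|M_T-1|\le Cr$. As $r\to0$, the hull shrinks in probability, so
\[
 M_T=1-\frac{\psi''(0)}{8\psi'(0)}s_T+o(r)\quad\text{in probability}.
\]
By~\eqref{eq:RN} and bounded convergence,
\[
 \P(K^\sL\not\subset D)=p\,m^\sL(D)+o(r),\qquad p=\tfrac14\E s_T.
\]
Scaling gives $p=cr$ with $c>0$. The right side is symmetric. Taking $D$ to be a half-disk and scaling also gives (S2).

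\emph{Condition \textup{(S3)} and the second assertion of \textup{(S1)}.}
By symmetry, we may assume that $\zeta^\sL$ reaches radius $t/10$, an event of probability $O(r/t)$. Let $X$ be the distance from $x_0$ to the first right force point, which tracks the tip of $\xi$. The estimate just proved shows that $\zeta^\sL$ comes within $\eps$ of the point $t/10$ with probability $r\,o_\eps(1)$. Otherwise $X$ is bounded below when $\zeta^\sL$ first reaches this radius.

The drift of $X$ is at least $2/X$. Thus $X/\sqrt\kappa$ dominates a Bessel process of dimension $5/2$, and stays above a small constant with high conditional probability. We may also discard $\{\rad K^\sL>\Lambda\}$. By Lemma~\ref{lem:shield}, after mapping out $\zeta^\sL$, a fixed small neighborhood of the tip has preimage in $t\D$.

In these coordinates, $\zeta^\sR$ has only two force points, both within $O(r)$ of its starting point. By scaling, its radius tends to zero in probability, so it stays in that neighborhood. This proves both claims.
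\end{proof}

\section{The scaling limit and the length exponent}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:limit}}

\begin{lemma}\label{lem:sides}
Let $(\Omega,\phi)$ range over a sequence of Dobrushin domains with $N\to\infty$. Take $k$ points whose images converge to $z_1,\dots,z_k\in\H$. The sides of $\gamma$ on which they lie converge jointly in law to the sides of $\xi$ on which $z_1,\dots,z_k$ lie.
\end{lemma}

\begin{proof}
Let $r\to0$ slowly, and apply the lattice steps in succession. As long as some marked point has its current image in a compact subset of $\H$, the Beurling estimate keeps it at a macroscopic distance from the removed region. By Koebe's theorem, the current value of $N$ is then at least a constant times the initial one. Propositions~\ref{prop:invariance}, \ref{prop:lattice} and~\ref{prop:flow} show that the labels for $\gamma$ and for $\xi$ have the same limit.

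A point removed by a step receives its true side as its label. A rounded point is close to $\R\setminus\{0\}$, and its label is wrong only if the future curve passes between it and $\R$. For $\gamma\subset\eta$, this has vanishing probability by Lemma~\ref{lem:cardy}(a). For $\xi$, the same holds by scaling, because $\xi$ almost surely misses a fixed nonzero boundary point.
\end{proof}

Sides alone would not detect thin spikes of $\gamma$. The next lemma excludes them.

\begin{lemma}\label{lem:spike}
Suppose that $B(z,2R)\subset\Omega$ and $R\ge m$. Place $m$ equally spaced points on $\partial B(z,3R/2)$. The probability that $\gamma$ meets $B(z,R)$ while all these points lie on the same side of $\gamma$ is at most $Cm^{-c}$.
\end{lemma}

\begin{proof}
The points divide the circle into $m$ arcs. By~\eqref{eq:four}, outside an event of probability $Cm^{-c}$, no arc is joined to distance $R/4$ by four strands. Take a subpath of $\gamma$ from $\partial B(z,2R)$ to $\partial B(z,R)$. No arc that it meets is met by the rest of $\gamma$, since otherwise $\eta$ would supply four such strands. The signed number of crossings of these arcs by $\gamma$ is therefore $\pm1$. One of them has its endpoints on different sides.
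\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Since $\gamma$ is an ordered subpath of $\eta$, the RSW bounds on repeated annulus crossings pass from $\eta$ to $\gamma$. Hence the pair is tight~\cite{AB}. Take a subsequential limit $(\eta,\gamma)$, jointly with the sides of a countable dense set that contains the points needed in Lemma~\ref{lem:spike} for all rational balls.

By Theorem~\ref{thm:input}, $\eta$ is an $\SLE_6$. By Lemma~\ref{lem:sides}, the sides are those of a simple curve $\xi$ with law $\SLE_{8/3}(-1;-1)$. Every ball meeting $\xi$ inside $\Omega$ contains points of both sides, so $\xi\cap\Omega\subset\gamma$. Lemma~\ref{lem:spike} gives the reverse inclusion inside $\Omega$.

Neither $\eta$ nor $\xi$ contains a boundary arc, so $\gamma$ and $\xi$ have the same trace. If $\gamma$ backtracked along this trace, $\eta$ would have an arc of double points. This is impossible, since its double points have dimension $3/4$~\cite{MW}. Thus $\gamma=\xi$ as curves. The dimension follows from~\cite{Beffara} and absolute continuity with respect to $\SLE_{8/3}$ away from the boundary.
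\end{proof}

\subsection{One-point estimates}

\begin{lemma}\label{lem:onepoint}
Let $s<2/3<s'$ and $0<\eps<1/2$. Then
\[
 c\,\eps^{s'}\le\P\big(\xi\cap B(z,\eps\operatorname{Im}z)\ne\varnothing\big)\le C\eps^s,
\]
where $C$ is uniform in $z\in\H$, and $c$ is uniform when $\arg z$ stays away from $0$ and $\pi$.
\end{lemma}

\begin{proof}
Take $\operatorname{Im}z=1$ and a small $r_0$. Let $\sigma_j$ be the successive times at which $\xi$ enters $B(z,r_0)$, separated by exits from $B(z,1/2)$. Let $d_j$ be the distance from $z$ to $\xi[0,\sigma_j]$, using the whole curve if $\sigma_j=\infty$.

Given $\xi[0,\sigma_j]$, the field differs from the one generating ordinary $\SLE_{8/3}$ by a harmonic function that is bounded by $\lambda$ and vanishes on the curve. Multiply this function by a cutoff that equals one on $B(z,2/3)$ and is supported in $B(z,3/4)$. By Caccioppoli's inequality, the product has uniformly bounded Dirichlet energy. By the Cameron--Martin formula, the two curves stopped on leaving $B(z,1/2)$ have mutual densities with uniformly bounded moments of all orders.

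Ordinary $\SLE_{8/3}$ reduces the distance to $z$ by a factor $\eps$ with probability at most $C\eps^{2/3}$~\cite{Beffara}. For $s<s_1<2/3$, H\"older's inequality therefore gives
\[
 \E[d_{j+1}^{-s_1};\ \sigma_j<\infty]\le r_0^{-s_1}C_1^{\,j},
\]
with $C_1$ independent of $r_0$. Theorem~\ref{thm:limit}, RSW and BK give $\P(\sigma_j<\infty)\le(Cr_0^c)^j$. For small $r_0$, a second application of H\"older's inequality shows that $\E[\dist(z,\xi)^{-s}]\le C$. This proves the upper bound.

For the lower bound, $\sigma_1$ is finite with positive probability~\cite[Lemma~2.3]{MW}. Ordinary $\SLE_{8/3}$ from that point hits $B(z,\eps)$ with probability of order $\eps^{2/3}$. Conditioned on doing so, it converges to two-sided radial SLE~\cite{LW}, which reaches $z$ within $B(z,1/2)$ with positive probability. The moment bounds on the inverse density give the claim. The argument is stable under small changes of $z$, so the constant is locally uniform.
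\end{proof}

Say that $\Omega$ is \emph{$\theta$-good} at $z$ if both $\alpha$ and $\beta$ have harmonic measure at least $\theta$ from $z$. Put $R=\dist(z,\partial\Omega)$. By Lemma~\ref{lem:cardy}(a),
\begin{equation}\label{eq:angle}
 \P\big(\gamma\cap B(z,R/2)\ne\varnothing\big)\to0
 \quad\text{as $\theta\to0$ and $R\to\infty$, if $\Omega$ is not $\theta$-good.}
\end{equation}
Combining this with Lemmas~\ref{lem:sides}--\ref{lem:onepoint} and Koebe's theorem, we obtain, for each fixed $\eps$ and all sufficiently large $R$,
\begin{align}
 \P\big(\gamma\cap B(z,\eps R)\ne\varnothing\big)&\le C_s\,\eps^s&&\text{for all }\Omega,\label{eq:upper}\\
 \P\big(\gamma\cap B(z,\eps R)\ne\varnothing\big)&\ge c_{s',\theta}\,\eps^{s'}&&\text{for $\theta$-good }\Omega.\label{eq:lower}
\end{align}

\subsection{Proof of Theorem~\ref{thm:length}}

Suppose that $B(z,R)\subset\Omega$. Fix a large $M$ and put $R_j=RM^{-j}$. Let $T_j$ be the first $n$ for which $a_n$ meets $B(z,R_j)$, and set $u_j=\P(T_j<\infty)$ for $j\ge1$ and $u_0=1$. Call scale $j$ \emph{crowded} if four strands cross the annulus about $z$ with radii $2R_{j+1}$ and $R_j/2$. These events are independent. By~\eqref{eq:four}, we may choose $M$ so that each has probability at most $1/M$ whenever $R_{j+1}\ge10$. We use two observations.

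\begin{enumerate}[label=(O\arabic*)]
\item If $j<k$, $T_k<\infty$ and $B(z,R_k)\not\subset\Omega_{T_j}$, then the scales $j,\dots,k-1$ are crowded. Indeed, an excursion made before $T_j$ crosses these annuli. The interface of $\Omega_{T_j}$ crosses them twice and is disjoint from that excursion. This gives three strands, and hence four.
\item The event that scale $j$ is not crowded and $T_j<\infty$ is determined by the edges outside $B(z,R_{j+1})$. Indeed, at most two strands then run from $\partial B(z,R_j)$ to the inner ball. The pairing of the strands entering $B(z,R_j)$ does not depend on the inner edges, and this pairing, together with the edges outside, determines the loop erasure until $T_j$.
\end{enumerate}

\emph{Upper bound.}
Let $V(R)$ be the supremum, over all $\Omega\supset B(z,R)$, of the probability that $\gamma$ visits the tile of $z$. Set $V(R)=1$ for $R<10$. Fix $s_0<s<2/3$ and a large $J$.

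If $\gamma$ visits this tile, let $j\ge J$ be the first index for which $B(z,R_{j+1})\subset\Omega_{T_j}$ or $R_{j+1}<10$. By (O1), the scales $J,\dots,j-1$ are crowded. The Markov property gives
\[
 V(R)\le\sup_\Omega\sum_{j\ge J}\min\{u_j,M^{-(j-J)}\}\,V(R_{j+1}),
\]
where the sum ends at the first $j$ with $R_{j+1}<10$. For large $R$, the minimum is at most $C_sM^{-sj}$. This follows from~\eqref{eq:upper} when $j\le4J$, and from $j-J\ge3j/4$ otherwise. Choose $J$ so that $C_s\sum_{j\ge J}M^{-sj+s_0(j+1)}\le1$. Induction on $R$ gives $V(R)\le CR^{-s_0}$. Summing over the square gives $\E|\gamma|\le Cn^{2-s_0}$.

\emph{Lower bound.}
Fix $s'\in(2/3,7/10)$. We choose the constants $m$, $\theta$, $J$ and $R^*$ in this order. Let $\Omega$ be $\theta$-good, with $R=\dist(z,\partial\Omega)\ge R^*$. By~\eqref{eq:lower}, with a slightly smaller exponent, $u_J\ge M^{-s'J}$ for large $J$ and $R^*$. Choose $j\in\{0,\dots,J\}$ maximizing $M^{3j/4}u_j$. Then
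\begin{equation}\label{eq:regular}
 j\ge J/20,\qquad u_j\ge M^{-s'j},\qquad u_i\le M^{3(j-i)/4}u_j\quad(i\le j).
\end{equation}
Write $\Omega^\dagger=\Omega_{T_{j-m}}$. We bound the two ways in which this domain can be unsuitable on $\{T_j<\infty\}$.

If $B(z,R_{j-1})\not\subset\Omega^\dagger$, the scales $j-m,\dots,j-2$ are crowded by (O1). Decompose according to the last earlier scale $i$ that is not crowded, if there is one. By (O2) and~\eqref{eq:regular}, the probability is at most
\[
 M^{-(j-1)}+\sum_{i<j-m}u_iM^{-(j-2-i)}\le CM^{2-m/4}u_j\le u_j/4
\]
for large $m$.

If $B(z,R_{j-1})\subset\Omega^\dagger$ but $\Omega^\dagger$ is not $\theta$-good, then~\eqref{eq:angle} and the Markov property bound the probability by $o_\theta(1)\,u_{j-m}\le o_\theta(1)M^{3m/4}u_j$. This is at most $u_j/4$ for small $\theta$ and large $R^*$.

Thus, with probability at least $\frac12M^{-s'j}$, the domain $\Omega^\dagger$ is $\theta$-good, contains $B(z,R_{j-1})$, and has its initial corner within $R_{j-m}$ of $z$. Given $s''>s'$, take $J$ so large that $\frac12M^{-s'j}\ge M^{-s''(j-m)}$ for all $j\ge J/20$. Iterate until the distance from $z$ to the boundary falls below $R^*$. This gives
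\[
 \P\big(\dist(z,\gamma)\le M^mR^*\big)\ge c\,R^{-s''}.
\]
For small $\theta$, the square is $\theta$-good at every vertex of its middle half. Summing over these vertices gives $\E|\gamma|\ge cn^{2-s''}$. Letting $s_0\uparrow2/3$ and $s''\downarrow2/3$ completes the proof.\qed

\end{document}
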